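\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[On the Herzog--Vasconcelos conjecture]{On the Herzog--Vasconcelos conjecture for threefolds with a torus action}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{small}
Abstract. The Herzog--Vasconcelos conjecture predicts that, in characteristic zero, a module of derivations of finite projective dimension is free. Its first open case is dimension three. We prove it at every point of a complex threefold at which some vector field is not nilpotent. In particular it holds for all threefolds with a non-trivial $\C^*$-action, with no hypothesis on the singularities, the weights or the fixed locus.
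\end{small}

\section*{Introduction}

The following conjecture is due to J. Herzog and W. Vasconcelos (\cite{He}, \cite{V}; see also \cite{MS}).

\begin{conjecture}
Let $\mathcal O$ be the local ring of a point of an algebraic variety over a field $k$ of characteristic $0$. If the $\mathcal O$-module $\Der_k(\mathcal O)$ has finite projective dimension, then it is free.
\end{conjecture}

Since $\Der_k(\mathcal O)$ is a dual, the Auslander--Buchsbaum formula proves this in dimension at most two. So the problem begins with threefolds.

The conjecture is one half of the \emph{strong Zariski--Lipman conjecture}, according to which $\mathcal O$ should then be regular. The other half is the Zariski--Lipman conjecture, that freeness implies regularity. J. Lipman \cite{Li} showed that freeness implies normality. Regularity was proved for positively graded rings by M. Hochster \cite{Ho} (see also \cite{P1}), for isolated singularities of dimension at least three by D. van Straten and J. Steenbrink \cite{SS}, and for complete intersections by R. K\"allstr\"om \cite{Ka}. I. Biswas, R.V. Gurjar and S. Kolte \cite{BGK} proved it for affine surfaces whose smooth locus has trivial tangent bundle and logarithmic Kodaira dimension at most one. In several of their cases they construct a $\C^*$-action and apply Hochster's theorem. A recent preprint of OpenAI \cite{OA} constructs a singular normal surface with free tangent sheaf. That example does not affect the Herzog--Vasconcelos conjecture, which is thus the part of the original problem that remains.

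The published results on Conjecture 1 that we know of include the following.

(i) For a normal domain, finite projective dimension of the module of derivations forces the canonical module to be free (E. Platte \cite{P2}).

(ii) The conjecture holds if the grade and the height of the maximal differential ideal are equal and at most two (C. Miranda-Neto and T. Souza \cite{MS}).

(iii) It holds under various additional homological hypotheses (\cite{HM}, \cite{DHM}).

In this paper we treat threefolds with an arbitrary torus action. Hochster's theorem concerns an action with only positive weights. Here the weights may have both signs and the fixed locus may have positive dimension, so the singularity need not be quasi-homogeneous. The hypersurfaces $uv=g(x,y)$ are of this kind, and so are the Rees algebra and the extended Rees algebra of any non-zero ideal on an affine surface.

We work over $\C$. A derivation of a local ring $(\mathcal O,\m)$ is called \emph{nilpotent} if it maps $\m$ into $\m$ and acts nilpotently on $\m/\m^2$. Our result is the following.

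\begin{theorem}\label{main}
Let $V$ be a complex algebraic variety of dimension three, and let $p$ be a closed point such that $\Der_\C(\mathcal O_{V,p})$ has finite projective dimension.
\begin{enumerate}
\item If $\mathcal O_{V,p}$ has a derivation which is not nilpotent, then $\Der_\C(\mathcal O_{V,p})$ is free.
\item If $V$ admits a non-trivial $\C^*$-action, then $\Der_\C(\mathcal O_{V,p})$ is free.
\item In both cases, if a punctured neighbourhood of $p$ is smooth, then $V$ is smooth at $p$.
\end{enumerate}
\end{theorem}

In a counterexample the Euler vector field would be a minimal generator of the module of derivations. We use this in two ways. First, the Koszul complex of the Euler field gives an extension class which a minimal generator cannot annihilate. Secondly, the weights of the minimal resolution bound the dimensions of the attracting and repelling sets of the point. One configuration escapes both arguments, and finite covers reduce it to an equation $uv=g$ over a surface. The use of the Euler field together with traces of differential forms is in the spirit of \cite{Ho} and \cite{P1}. The count of weights is modelled on the familiar one for the degree matrix of a graded determinantal ideal.

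{\it Remark.} We have not settled the conjecture in general. The theorem says nothing about threefold singularities all of whose derivations are nilpotent, or about higher dimensions. The hypothesis of (3) cannot be dropped, as one sees from the product of the surface of \cite{OA} with a line. Our proofs do not use \cite{OA}.

\section{Preliminaries}

In this section the rings are complete noetherian local $\C$-algebras with residue field $\C$. The maximal ideal of $R$ is denoted by $\m$.

For a normal domain $R$, let $\Omega^i_R$ be the reflexive hull of the $i$-th exterior power of the universally finite module of differentials, and put $T_R=\Der_\C(R)=(\Omega^1_R)^*$. Thus $\Omega^i_R$ consists of the meromorphic forms which are regular in codimension one. At a regular prime the universally finite module is already free. We refer to \cite{Ku} for these modules.

Let $P\subset R$ be a finite extension of normal domains, of degree $n$. The trace of the field extension induces $P$-linear maps
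\[
\Tr\colon\Omega^i_R\longrightarrow\Omega^i_P .
\]
They are transitive, they restrict to multiplication by $n$ on $\Omega^i_P$, and they commute with contraction by any derivation of $R$ which preserves $P$. If $P$ is regular of dimension $d$, the trace pairing gives an isomorphism
\begin{equation}\label{dual}
\Omega^d_R\cong\Hom_P(R,\Omega^d_P).
\end{equation}
These standard facts are checked in codimension one, where the extension is tamely ramified.

\begin{lemma}\label{trace}\mbox{}
\begin{enumerate}
\item Let $P\subset R$ be a finite flat extension of normal domains. If $\Omega^i_R$ has finite projective dimension over $R$, then $\Omega^i_P$ has finite projective dimension over $P$.
\item If $g,j$ is a system of parameters of a two-dimensional normal domain $S$, then $dg\wedge dj\notin(g,j)\Omega^2_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By flatness $\Omega^i_R$ has finite projective dimension over $P$, and the trace makes $\Omega^i_P$ a direct summand of it.

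(2) Otherwise the trace to $P=\C[[g,j]]$ would put a non-zero constant multiple of $dg\wedge dj$ in $(g,j)\Omega^2_P$.
\end{proof}

We will use the following four classical results.

\begin{theorem}\label{classical}\mbox{}
\begin{enumerate}
\item {\rm (Zariski \cite[Lemma 4]{Z})} If a derivation of $R$ sends some $t\in\m$ to a unit, then $R=S[[t]]$ for a subring $S$.
\item {\rm (Eagon--Northcott \cite{EN})} If $j\geq i$, the maximal minors of a $j\times i$ matrix with entries in $\m$ generate an ideal of height at most $j-i+1$.
\item {\rm (Peskine--Szpiro \cite[Lemme 1.8]{PS})} Let $0\to L_s\to\cdots\to L_0$ be a complex of finite modules with $\operatorname{depth}L_i\geq i$. If $H_i$ has finite length for all $i>0$, then $H_i=0$ for all $i>0$.
\item {\rm (Nagata \cite[27.5]{N})} Let $x\in\m\setminus\m^2$ be a non-zerodivisor. A finite $R/(x)$-module of finite projective dimension over $R$ has finite projective dimension over $R/(x)$.
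\end{enumerate}
\end{theorem}

By a \emph{grading} of $R$ we mean a presentation $R=\C[[x_1,\dots,x_e]]/I$ together with integers $w_i$ such that the \emph{Euler field}
\[
E=\sum w_ix_i\frac{\partial}{\partial x_i}
\]
preserves $I$. A function, form or derivation is \emph{homogeneous of weight $k$} if the Lie derivative along $E$ multiplies it by $k$. We write $R_k$ for the functions of weight $k$. Then $R_0$ is a complete local ring, whose maximal ideal we call $\m_0$, and it is normal if $R$ is. The $R_0$-algebra $\bigoplus_kR_k$ is generated by the $x_i$, each $R_k$ is finite over $R_0$, and $R$ is the completion of $\bigoplus_k R_k$ at the origin.

The usual facts about graded rings hold in this setting. Submodules stable under $E$ are generated by homogeneous elements. The minimal primes of a homogeneous ideal are homogeneous, the normalization of a graded domain is graded, and $T_R$ has a graded minimal free resolution.

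Let $R_{>0}$, $R_{<0}$ and $R_{\neq0}$ be the ideals generated by the elements of positive, negative and non-zero weight respectively. We put
\[
F=V(R_{\neq0}),\qquad Z^+=V(\m_0,R_{<0}),\qquad Z^-=V(\m_0,R_{>0}),\qquad d^\pm=\dim Z^\pm .
\]
So $F$ is the fixed locus, and $Z^\pm$ are the attracting and repelling sets of the closed point. Replacing $E$ by $-E$ interchanges $Z^+$ and $Z^-$. The ring of $Z^+$ is generated in positive weights, so it has a homogeneous system of parameters.

\begin{lemma}\label{line}
Let $R$ be a graded domain.
\begin{enumerate}
\item If $R_{>0}\neq0$, then $d^+\geq1$.
\item If $d^+=1$, there is a homogeneous element $u$ of positive weight with $V(u)=V(R_{>0})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $d^+=0$. Then there is a $k_0$ such that every element of weight at least $k_0$ lies in the ideal generated by the $x_i$ with $w_i\leq0$. The coefficients can be taken homogeneous, and then they also have weight at least $k_0$. So the ideal $J$ generated by all elements of weight at least $k_0$ satisfies $J=\m J$. Hence $J=0$. As $R$ is a domain, $R_{>0}=0$.

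(2) Let $u$ be a homogeneous parameter on $Z^+$. For a minimal prime $\p$ of $(u)$, the graded domain $R/\p$ has $d^+=0$. By (1), $\p$ contains $R_{>0}$.
\end{proof}

\section{Proof of Assertion (1) of Theorem \ref{main}}

\subsection{Reduction to a graded ring}

Put $\mathcal O=\mathcal O_{V,p}$. At a prime of depth at most one the module $\Der_\C(\mathcal O)$ is free, by the Auslander--Buchsbaum formula. By Lipman's theorem \cite[Theorem 3]{Li}, $\mathcal O$ is normal at such a prime. Hence $\mathcal O$ is normal by Serre's criterion. Its completion $R$ is a normal domain, and $T_R=\Der_\C(\mathcal O)\otimes R$. From now on we write $T=T_R$ and $\Omega^i=\Omega^i_R$, and \emph{we assume that $T$ is not free.}

Every derivation of $R$ preserves $\m$. Indeed, otherwise $R=S[[t]]$ for a two-dimensional normal domain $S$, by Theorem \ref{classical}(1). Then $T=R\,\partial_t\oplus(T_S\otimes_SR)$ has depth three, and so it is free.

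By hypothesis some derivation therefore has a non-zero eigenvalue on $\m/\m^2$. We pass to a grading in the standard way (cf. \cite{SW}). The semisimple parts of this derivation on the rings $R/\m^N$ are compatible and define a derivation of $R$. Choose minimal generators $x_i$ of $\m$ which are eigenvectors of it, with eigenvalues $\lambda_i$. There is a $\mathbb Q$-linear map $\ell\colon\C\to\mathbb Q$ such that the $w_i=\ell(\lambda_i)$ are integers which generate $\Z$. The relations among the $x_i$ are generated by eigenvectors of $\sum\lambda_ix_i\partial_i$, and these are eigenvectors of $E=\sum w_ix_i\partial_i$. So $R$ is graded, and its weights generate $\Z$.

\begin{lemma}\label{setup}
The ring $R$ is Gorenstein, $T\cong\Omega^2$, and $T$ is free at every prime other than $\m$. There is a graded minimal resolution
\begin{equation}\label{res}
0\longrightarrow G_1\stackrel{\varphi}{\longrightarrow}G_0\longrightarrow T\longrightarrow0,
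\qquad \operatorname{rank}G_1=r\geq1,\quad\operatorname{rank}G_0=r+3,
\end{equation}
in which a basis vector of $G_0$ of weight zero maps to $E$.
\end{lemma}

\begin{proof}
The module $T$ is reflexive. By the Auslander--Buchsbaum formula it is free in codimension two, $R$ has depth three, and the projective dimension of $T$ is one. A module with a finite free resolution has trivial determinant, so $\Omega^3$ is free (cf. \cite{P2}). By \eqref{dual}, $R$ is Gorenstein. Contraction with a generator of $\Omega^3$ identifies $T$ with $\Omega^2$. Finally, since all derivations preserve $\m$, the elements of $\m T$ act as zero on $\m/\m^2$. The field $E$ does not, so $E\notin\m T$.
\end{proof}

\subsection{The Koszul complex of the Euler field}

Let $\iota$ denote contraction with $E$.

\begin{lemma}\label{koszul}
Neither of the following can hold:
\begin{enumerate}
\item[(a)] $R$ has a system of parameters consisting of homogeneous elements of non-zero weights, and $\m\subset\iota(\Omega^1)$;
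\item[(b)] $R_{<0}=0$, $\dim R_0\in\{1,2\}$, and $\dim R_0+d^+=3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $f=0$ in case (a) and $f=\dim R_0$ in case (b), and let $c=3-f$. In both cases $R$ has a homogeneous system of parameters $y_1,y_2,y_3$ in which exactly the first $f$ elements have weight zero. In case (b) we take these to be parameters of $R_0$. Put $P=\C[[y_1,y_2,y_3]]$ and $Q=\C[[y_1,\dots,y_f]]$.

\medskip
{\bf Step 1.} We construct an exact sequence of $R$-modules
\begin{equation}\label{K}
0\longrightarrow K^3\stackrel{\iota}{\longrightarrow}\cdots\stackrel{\iota}{\longrightarrow}K^f\longrightarrow N\longrightarrow0,
\end{equation}
where $K^i\subset\Omega^i$, $\iota(K^f)=0$, and $N$ is Cohen--Macaulay of dimension $f$.

In case (a) take $K^i=\Omega^i$ and $N=R/\m$. The trace maps $\iota(\Omega^1)$ into $\iota(\Omega^1_P)=(y_1,y_2,y_3)$. So $1\notin\iota(\Omega^1)$, and $\iota(\Omega^1)=\m$. Away from the closed point, $(\Omega^\bullet,\iota)$ is thus the Koszul complex of a nowhere vanishing section of a vector bundle, and is exact. Since $\operatorname{depth}\Omega^i\geq i$, Theorem \ref{classical}(3) shows that \eqref{K} is exact.

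In case (b) take $N=\Omega^f_{R_0}$, regarded as a module over $R/R_{>0}=R_0$. The pull-back of a form in $N$ belongs to $\Omega^f$. For $f=1$ this holds because $R_0$ is regular. For $f=2$ the pull-back is regular outside $V(\m_0R)=Z^+$, which has codimension two. Let $\Omega^i_{>0}$ be the submodule generated by the forms of positive weight. It has no other weights, since $R_{<0}=0$. Put
\[
K^i=\Omega^i_{>0}\quad(i>f),\qquad K^f=(\Omega^f_{>0}\cap\ker\iota)\oplus\Omega^f_{R_0}.
\]
These are $R$-submodules of the $\Omega^i$. If $\alpha$ has weight $k>0$ and $\iota\alpha=0$, then Cartan's formula gives $\alpha=\iota(d\alpha)/k$. Hence \eqref{K} is exact.

\medskip
{\bf Step 2.} Let $\xi\in\Ext^c_R(N,\Omega^3)$ be the image of the class of \eqref{K} under $K^3\subset\Omega^3$. We claim that $\xi$ generates this module, and is not zero.

The complex $(\Omega^\bullet_P,\iota)$ is the tensor product of the Koszul complex on $y_{f+1},\dots,y_3$ with the exterior algebra on $dy_1,\dots,dy_f$. So there is an exact sequence
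\begin{equation}\label{KP}
0\longrightarrow\Omega^3_P\longrightarrow\cdots\longrightarrow\Omega^{f+1}_P\longrightarrow\Omega^f_P\cap\ker\iota\longrightarrow\Omega^f_Q\longrightarrow0 .
\end{equation}
The multiples of $dy_1\wedge\dots\wedge dy_f$ form in it the Koszul resolution of $\Omega^f_Q\cong Q$. Therefore its class $\xi_P$ generates $\Ext^c_P(\Omega^f_Q,\Omega^3_P)\cong Q$.

As $R$ is free over $P$ and $N$ is killed by $y_{f+1},\dots,y_3$, there are $R$-linear isomorphisms
\[
\Ext^c_R(N,\Omega^3)\ \stackrel{\sim}{\longrightarrow}\ \Ext^c_P(N,\Omega^3_P)\ \stackrel{\sim}{\longleftarrow}\ \Hom_Q(N,\Omega^f_Q).
\]
The first is induced by the trace, in view of \eqref{dual}. The second is Rees' isomorphism $\tau\mapsto\tau^*\xi_P$ \cite[Lemma 1.2.4]{BH}. The trace maps \eqref{K} to \eqref{KP}, so $\xi$ corresponds to the induced map $\tau\colon N\to\Omega^f_Q$.

In case (a), $\tau\colon\C\to\C$ is multiplication by the degree of $R$ over $P$. In case (b) we use the tower $P\subset R_0[[y_{f+1},\dots,y_3]]\subset R$. It shows that $\tau$ is a positive integer times the trace $\Omega^f_{R_0}\to\Omega^f_Q$. By \eqref{dual} this trace generates $\Hom_Q(\Omega^f_{R_0},\Omega^f_Q)\cong R_0$. The claim follows in both cases.

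\medskip
{\bf Step 3.} The composite $K^3\subset\Omega^3\stackrel{\iota}{\to}\Omega^2$ factors through the first map of \eqref{K}. Hence $\iota_*\xi=0$. Under the identifications $\Omega^3\cong R$ and $\Omega^2\cong T$, the map $\iota$ becomes $1\mapsto E$.

Since $R$ is Gorenstein and $N$ is Cohen--Macaulay of codimension $c$, we have $\Ext^{c+1}_R(N,R)=0$. So \eqref{res} gives
\[
\Ext^c_R(N,T)\cong\Ext^c_R(N,R)\otimes_RT,
\]
and $\iota_*\xi$ corresponds to $\xi\otimes E$. But $\xi$ and $E$ are both minimal generators, so $\xi\otimes E$ is non-zero even modulo $\m$. This is a contradiction.
\end{proof}

\subsection{The weights of the resolution}

\begin{lemma}\label{weights}
Let $\psi$ be a map of graded free $R$-modules. Suppose that the source has a basis of weights $b_1\leq\dots\leq b_r$ and the target has a basis of weights $a_1,\dots,a_s$. Suppose also that the entries of $\psi$ lie in $\m$ and that its $r\times r$ minors generate an $\m$-primary ideal. Then, for $1\leq i\leq r$,
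\begin{align*}
\#\{j: a_j<b_i\}&\geq i+d^+-1&&\text{if }d^+\geq1,\\
\#\{j: a_j>b_i\}&\geq r-i+d^-&&\text{if }d^-\geq1.
\end{align*}
In particular $s\geq r+d^++d^--1$ if $d^+$ and $d^-$ are both positive.
\end{lemma}

\begin{proof}
The entry $\psi_{jl}$ has weight $b_l-a_j$, so it vanishes on $Z^+$ unless $a_j<b_l$. On $Z^+$ the first $i$ columns are therefore supported in the $n$ rows with $a_j<b_i$. These columns are independent at every point of $Z^+$ except the closed one. So $n\geq i$, and $d^+\leq n-i+1$ by Theorem \ref{classical}(2). The second inequality follows in the same way from the last $r-i+1$ columns on $Z^-$.
\end{proof}

Let $\q$ be a point of $F$. Since $E(R)\subset\q$, the Lie derivative acts linearly on the vector space $T\otimes\kappa(\q)$, so this space has three weights.

\begin{lemma}\label{fixed}
Let $\q\neq\m$ be a point of $F$ such that $R_\q$ is regular. The three weights of $T\otimes\kappa(\q)$ do not depend on $\q$. At least $d^+$ of them are negative, at least $d^-$ are positive, and at least $\dim R/\q$ are zero. Hence
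\[
d^++d^-+\dim R/\q\leq3 .
\]
\end{lemma}

\begin{proof}
Let $a_j$ and $b_1\leq\dots\leq b_r$ be the weights of $G_0$ and $G_1$. The sequence \eqref{res} stays exact after tensoring with $\kappa(\q)$. So the weights of $T\otimes\kappa(\q)$ are what is left of the list $(a_j)$ when the list $(b_i)$ is removed. This does not depend on $\q$.

As $R_\q$ is regular, $\Omega^1_\q$ is free and is generated by the $dx_i$. Since $E(x_i)\in\q$, the image of $E$ in $T\otimes\kappa(\q)$ is zero. But $E$ comes from a basis vector of $G_0$ of weight zero. Hence some $b_i$ is zero, and $b_1\leq0\leq b_r$.

By Lemma \ref{weights}, applied to $\varphi$, at least $d^+$ of the $a_j$ are smaller than $b_1$ and at least $d^-$ are larger than $b_r$. None of these is removed. Finally, $\Omega^1\otimes\kappa(\q)$ maps onto the space of meromorphic $1$-forms of $R/\q$. That space has weight zero and dimension $\dim R/\q$.
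\end{proof}

We now reach a contradiction in each of three cases.

\subsection{The case of weights of one sign}

After changing the sign of $E$ we may assume that $R_{<0}=0$. Then $R_0=R/R_{>0}$ is a normal domain of dimension at most two.

If $\dim R_0=0$, then $\m$ is generated by elements $h$ of positive weight, and $\iota(dh)$ is a non-zero multiple of $h$. So condition (a) of Lemma \ref{koszul} holds.

If $\dim R_0=1$, then $\m_0$ is principal and $d^+=2$. If $\dim R_0=2$, then $\q=R_{>0}$ is a prime of height one, so $R_\q$ is regular. Lemmas \ref{fixed} and \ref{line} give $d^+=1$. In both situations condition (b) of Lemma \ref{koszul} holds.

So this case does not occur. For the rest of the section there are weights of both signs. By Lemma \ref{line}, $d^+\geq1$ and $d^-\geq1$. By Lemma \ref{fixed}, $F$ contains no prime of height one. Thus $\dim F\leq1$.

\subsection{The case $\dim F=0$}

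Every prime $\p\neq\m$ misses some $x_i$ with $w_i\neq0$. Then $E(x_i)$ is a unit at $\p$, so $E$ is part of a basis of $T_\p$. Hence $T/RE$ is free of rank two away from the closed point. It is presented by the $(r+2)\times r$ matrix obtained from $\varphi$ by deleting the row of $E$. Lemma \ref{weights}, applied to this matrix, gives $d^++d^-\leq3$. After changing the sign of $E$ we may assume that $d^-=1$.

By Lemma \ref{line} there is an element $v$ of weight $-k<0$ with $V(v)=V(R_{<0})$. The part of weight zero of $R/R_{<0}$ is $R/R_{\neq0}$, which is artinian. So $\m_0$ vanishes on $V(v)$, that is, $V(v)=Z^+$. Adjoining to $v$ two homogeneous parameters on $Z^+$, we get a system of parameters of $R$ with non-zero weights.

If $h\in\m_0$, then $h$ vanishes along every component of $V(v)$. So the form $h\,dv/v$ is regular in codimension one and lies in $\Omega^1$. Its contraction with $E$ is $-kh$. If $h$ has non-zero weight, then $h$ is a multiple of $\iota(dh)$. Hence $\m\subset\iota(\Omega^1)$. This contradicts Lemma \ref{koszul}(a).

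\subsection{The case $\dim F=1$}

We proceed in four steps.

\medskip
{\bf Step 1.} {\it If $\q\in F$ has height two, then $R_\q$ is regular.}

Let $A=\bigoplus_kR_k$. The weights that occur form a semigroup which generates $\Z$ and has elements of both signs, so they form all of $\Z$. Choose $0\neq s\in R_1$. Multiplying by a non-zero element of $R_{-k}$, we see that $s^{-k}R_k$ is a fractional ideal of $R_0$. So $A$ has transcendence degree one over $R_0$, and $\dim R_0=2$ by the dimension formula.

Let $\p=\q\cap R_0$. Then $R_0/\p=R/\q$ has dimension one, so $O=(R_0)_\p$ is a discrete valuation ring. Choose a system of parameters $\pi,y$ of $R_0$ such that $\pi$ is a uniformizer of $O$. For suitable integers $n_k$,
\[
A\otimes_{R_0}O=\bigoplus_k\pi^{n_k}s^kO=B\otimes_{\C[\pi]}O,
\qquad\text{where}\quad B=\bigoplus_k\pi^{n_k}s^k\C[\pi].
\]
Here $B$ is a finitely generated semigroup ring of dimension two. Its semigroup has no invertible element but the identity, because $R_kR_{-k}\subset\p$ for $k\neq0$. So $B$ admits a positive grading. The map $B\to R_\q$ is flat, and the irrelevant ideal of $B$ generates $\q R_\q$.

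The ring $O$ is unramified over $\C[[\pi,y]]_{(\pi)}$, so $d\pi$ and $dy$ are a basis of the universally finite differentials of $R_0$ at $\p$. Since $R$ is a completion of $A$, its universally finite module of differentials at $\q$ is therefore $R_\q\,dy\oplus(\Omega_{B/\C}\otimes_BR_\q)$. Dually,
\[
T_\q\cong R_\q\oplus(\Der_\C(B)\otimes_BR_\q).
\]
As $T_\q$ is free, $\Der_\C(B)$ is free at the irrelevant ideal. By Hochster's theorem \cite{Ho}, $B$ is a polynomial ring. So $\q R_\q$ has two generators, and $R_\q$ is regular.

\medskip
{\bf Step 2.} {\it The structure of $R$ along $F$.}

Lemma \ref{fixed} now gives $d^+=d^-=1$. By Lemma \ref{line} there are elements $u$ and $v$, of weights $k>0$ and $-k'<0$, with $V(u)=V(R_{>0})$ and $V(v)=V(R_{<0})$. Thus $F=V(u,v)$ has pure dimension one, and every component of $V(uv)$ contains a component of $F$.

Let $\q$ be the generic point of any component of $F$. By Step 1 and Lemma \ref{fixed}, $R_\q$ has a regular system of parameters $u_\q,v_\q\in R$ of weights $w>0$ and $-w'<0$. The numbers $w$ and $w'$ \emph{do not depend on $\q$.}

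Suppose that $0\neq h\in R_\q$ satisfies $Eh=lh$. Write $h=u_\q^iv_\q^jh'$, where $h'$ is divisible by neither parameter. Then $h'$ is again an eigenvector of $E$. Its eigenvalue is at most zero, as we see from its leading term in the discrete valuation ring $R_\q/(u_\q)$. It is at least zero, as we see in $R_\q/(v_\q)$. Hence
\begin{equation}\label{mono}
l=iw-jw'.
\end{equation}
Since the weights of $R$ generate $\Z$, it follows that $w$ and $w'$ are coprime.

We have $V(u)\subset V(u_\q)$, so $u$ is a unit of $R_\q$ times a power of $u_\q$. By \eqref{mono} the exponent is $k/w$. Therefore $u$ has order $k/w$ along every component of $V(u)$. Similarly $v$ has order $k'/w'$ along every component of $V(v)$.

\medskip
{\bf Step 3.} {\it Passage to a finite cover.}

Adjoin to the fraction field of $R$ elements $X$ and $Y$ with $X^{k/w}=u$ and $Y^{k'/w'}=v$. Let $R'$ be the normalization of $R[X,Y]$. It is a graded complete local domain, in which $X$ and $Y$ have weights $w$ and $-w'$. By Step 2, the extension $R\subset R'$ is \'etale in codimension one, and also above each $\q$. At every minimal prime $\q'$ of $(X,Y)$ the elements $X,Y$ are a regular system of parameters. Every component of $V(XY)$ contains such a $\q'$.

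Put $S=R'_0$ and $g=X^{w'}Y^w\in S$. For $l\in\Z$ let $\mu_l$ be the monomial in $X,Y$ of weight $l$ and of least degree. As $w$ and $w'$ are coprime, the other monomials of weight $l$ are $\mu_l$ times powers of $g$. The proof of \eqref{mono} applies to $R'_{\q'}$. It shows that for $h\in R'_l$ the quotient $h/\mu_l$ is regular at every $\q'$. So this quotient has no pole in codimension one, and lies in $S$. Thus $R'_l=S\mu_l$ for all $l$, which means that
\[
R'\cong S[[X,Y]]/(X^{w'}Y^w-g).
\]

The ring $S$ is a normal domain of dimension two, so $R'$ is Cohen--Macaulay. The sequence \eqref{res} tensored with $R'$ is a minimal resolution of $T\otimes R'$. This module has depth two and is free away from the closed point, so it is reflexive. It agrees with $T_{R'}$ in codimension one, hence everywhere. So $T_{R'}$ has projective dimension exactly one. As in Lemma \ref{setup}, $T_{R'}\cong\Omega^2_{R'}$.

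\medskip
{\bf Step 4.} {\it The contradiction.}

Put $U=X^{w'}$ and $W=Y^w$. We have finite flat extensions
\[
S[[U+W]]\ \subset\ R''=S[[U,W]]/(UW-g)\ \subset\ R',
\]
and $R''$ is normal because $R'$ is. By Lemma \ref{trace}(1), the module $\Omega^2$ has finite projective dimension for each of these rings. For the first ring it has $\Omega^1_S\otimes_SS[[U+W]]$ as a direct summand. So $\Omega^1_S$ has finite projective dimension, and is therefore free. Let $D_1,D_2$ be a basis of $T_S$.

It follows that $S$ and $R''$ are Gorenstein. Hence $T_{R''}\cong\Omega^2_{R''}$ has finite projective dimension. The derivatives of $UW-g$ give an exact sequence
\[
0\longrightarrow T_{R''}\longrightarrow(R'')^4\longrightarrow R''\longrightarrow M\longrightarrow0,
\qquad M=S/(g,D_1g,D_2g).
\]
So $M$ has finite projective dimension over $R''$.

Suppose that $M=0$. Then $S=S_1[[g]]$ by Theorem \ref{classical}(1), where $S_1$ is normal of dimension one. So $R'\cong S_1[[X,Y]]$ is regular, which contradicts Step 3.

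Suppose that $M\neq0$. Applying Theorem \ref{classical}(4) to $U$ and then to $W$, we find that $M$ has finite projective dimension over the one-dimensional ring $S/(g)$. The proper ideal of this ring generated by $D_1g$ and $D_2g$ is then free. So it is zero, or is generated by a non-zerodivisor. In both cases there is a system of parameters $g,j$ of $S$ with $D_1g,D_2g\in(g,j)$. Let $\sigma$ be the generator of $\Omega^2_S$ dual to $D_1\wedge D_2$. Then
\[
dg\wedge dj=(D_1g\cdot D_2j-D_2g\cdot D_1j)\,\sigma\in(g,j)\Omega^2_S,
\]
which contradicts Lemma \ref{trace}(2).

All three cases are impossible. So $T$ is free, and by faithful flatness so is $\Der_\C(\mathcal O_{V,p})$. This proves Assertion (1).

\section{Proof of Assertions (2) and (3) of Theorem \ref{main}}

Let $\C^*$ act non-trivially on $V$, and let $D$ be the vector field which generates the action. If $p$ is not a fixed point, its orbit is a curve along which $D$ does not vanish. So $D$ does not preserve the maximal ideal $\m$ of $p$.

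If $p$ is fixed, then $\C^*$ acts diagonalizably on each $\mathcal O_{V,p}/\m^N$. If it acted trivially on $\m/\m^2$, it would act trivially on all these rings, hence on $\mathcal O_{V,p}$ and on $V$. So $D$ has a non-zero eigenvalue on $\m/\m^2$.

In both cases $D$ is not nilpotent, and Assertion (2) follows from Assertion (1).

Finally, a variety of dimension at least three whose tangent sheaf is free at $p$, and which is smooth in a punctured neighbourhood of $p$, is smooth at $p$ \cite[\S1.6]{SS}. Together with Assertions (1) and (2), this proves Assertion (3).

\end{document}
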